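\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vk}[1]{\boldsymbol{#1}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\HI}{\mathcal{H}_I}
\newcommand{\gh}{\widehat g}
\newcommand{\gw}{\widetilde g}
\newcommand{\W}{\vk{W}}
\newcommand{\X}{\vk{X}}
\newcommand{\x}{\vk{x}}
\newcommand{\z}{\vk{z}}
\newcommand{\w}{\vk{w}}
\newcommand{\bb}{\vk{b}}
\newcommand{\bt}{\widetilde{\vk{b}}}
\newcommand{\al}{\vk{\alpha}}
\newcommand{\bmu}{\vk{\mu}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Hitting a cone: a proof by last exit]{Hitting a cone by correlated
Brownian motion with drift: a proof by last exit}
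\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}
D\k{e}bicki, Hashorva, Ji and Rolski found the exact asymptotics of the
probability that a correlated Brownian motion with drift ever reaches a distant
orthant. We give a short, self-contained proof of their theorem, including all
cases of dimension reduction. The paths are classified by the time of their last
visit to the orthant. The Markov property then expresses the probability, up to
a negligible term, as a Gaussian integral, and dominated convergence evaluates
it. The argument also improves their lower bound for the multidimensional
Pickands constant by a factor of $16$ and recovers their limit law for the first
passage time.

\medskip
{\bf Key Words:} correlated Brownian motion; orthant; exact asymptotics; last
exit time; first passage time; multidimensional Pickands constant.

\medskip
{\bf AMS Classification:} Primary 60G15; secondary 60G70, 60J65

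\section{Introduction}

Let $\X(t)$, $t\ge0$, be a centered Brownian motion in $\R^d$ with
$\X(0)=\vk0$, whose covariance matrix $\Sigma$ at time $1$ is non-singular. Fix
$\al,\bmu\in\R^d$ and put $\W(t)=\X(t)-\bmu t$. The probability that
$-\al u+\W$ ever visits the cone $[0,\infty)^d$ is
\begin{equation}\label{eq:P}
P(u)=\pk{\exists_{t\ge0}\ \W(t)\ge\al u},\qquad u>0,
\end{equation}
where vectors are compared coordinate by coordinate. We study $P(u)$ as
$u\to\infty$ under the sole assumption that
\begin{equation}\label{eq:ass}
\alpha_{k}>0\quad\text{and}\quad\mu_{k}>0\qquad\text{for some index }k.
\end{equation}

The exponential rate of decay follows from the results of D\k{e}bicki,
Kosi\'nski, Mandjes and Rolski \cite{DKMR}. It equals $\gh/2$, where
\[
\gh=\inf_{t>0}g(t),\qquad
g(t)=\frac1t\min_{\vk v\ge\al+\bmu t}\vk v^\top\Sigma^{-1}\vk v .
\]
D\k{e}bicki, Hashorva, Ji and Rolski \cite[Theorem 3.1]{DHJR} proved the much
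finer statement
\begin{equation}\label{eq:intro}
P(u)\sim C_I\HI\,u^{\frac{1-m}{2}}e^{-\frac{\gh}{2}u},\qquad u\to\infty .
\end{equation}
Here $I$ is a set of $m$ coordinates selected by the minimization problem, $C_I$
is explicit, and $\HI$ is a multidimensional Pickands constant. Their proof
adapts the double-sum method. It localizes in time by the Borell--TIS and
Piterbarg inequalities, cuts the remaining interval into blocks, estimates single
blocks and pairs of blocks, and finally lets the block length grow. It also needs
a study of how the active constraints in $g(t)$ change with $t$.

Among later works, the closest is that of Borovkov and Palmowski \cite{BP}. They
obtain asymptotics of the same shape for L\'evy processes, by discretizing time
and applying a theorem of Pan and Borovkov \cite{PB} on random walks. That
theorem builds in turn on the large deviation theory of A.~Borovkov and
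Mogulskii. For Brownian motion the assumptions of \cite{BP} require $\al>\vk0$
and $m=d$, and the constant is given as a limit of random walk constants. Sojourn
times in the present model are treated in \cite{Ji}. For other vector-valued
Gaussian processes see \cite{DHW,DHM,New}.\footnote{Only excerpts of \cite{New}
were available to us. They concern compact parameter sets and use sums over
blocks.} The only earlier proof of \eqref{eq:intro} in full generality that we
know of is the one in \cite{DHJR}.

The purpose of this note is to give a simpler proof. Double sums are needed
because a path can visit the orthant during several time blocks. It has, however,
only one \emph{last} visit. The probability that this visit falls in $(t,t+1]$ is
exactly $\E{f(\al u-\W(t))}$, for a function $f$ that depends on neither $t$ nor
$u$. We integrate over $t$, complete a square in the Gaussian density and apply
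dominated convergence. A weighted integral of the limit of $f$ remains, and a
telescoping sum identifies it with $\HI$. About $g$ we need only the first-order
conditions at its minimum.

The ideas behind this argument are classical. Last exit times were used by Chung
\cite{Chung} to represent hitting probabilities as potentials. Lemma
\ref{lem:H} is an exponentially weighted form of the description of capacity as
a linear growth rate; see Spitzer \cite{Spitzer} and Port and Stone \cite{PS}.
Related formulas for Pickands constants are in \cite{DH} and, in terms of
reciprocal sojourn times, in \cite{DHM,H26}. Completing the square amounts to the
exponential tilting used for Green functions by Ney and Spitzer \cite{NS}. The
Gaussian regression that handles the coordinates outside $I$ is taken from
\cite{DHJR}. What we add is the observation that together these devices prove the
whole theorem. No result of the papers just cited is used in the proofs.

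Section \ref{s:prel} introduces the index sets and Section \ref{s:main} states
the theorems. They are proved in Section \ref{s:proofs}, except for an elementary
lemma on $g$, which is proved in the Appendix.

\section{Preliminaries}\label{s:prel}

For index sets $I,J\subseteq\{1,\dots,d\}$, the symbols $\vk a_I$ and
$\Sigma_{IJ}$ stand for the corresponding subvector and submatrix. We write $I^c$
for the complement of $I$, $\Sigma_{II}^{-1}$ for $(\Sigma_{II})^{-1}$ and
$|\Sigma_{II}|$ for the determinant. Conditions indexed by the empty set are
void.

\begin{lem}\label{lem:g}
The function $g$ has a unique minimizer $t_0\in(0,\infty)$. Put
$\bb=\al+\bmu t_0$, let $\bt$ be the minimizer of $\vk v^\top\Sigma^{-1}\vk v$
over $\vk v\ge\bb$, and set
\[
\w=t_0^{-1}\Sigma^{-1}\bt,\qquad \kappa=\w^\top\bmu .
\]
There is exactly one non-empty index set $I$ such that
\begin{equation}\label{eq:I}
\bt_I=\bb_I,\qquad \Sigma_{II}^{-1}\bb_I>\vk0,\qquad
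\bt_{I^c}=\Sigma_{I^cI}\Sigma_{II}^{-1}\bb_I\ge\bb_{I^c}.
\end{equation}
Moreover, $\w_I=t_0^{-1}\Sigma_{II}^{-1}\bb_I>\vk0$, $\w_{I^c}=\vk0$, and
\begin{equation}\label{eq:w}
\w^\top\Sigma\w=2\kappa>0,\qquad \w^\top\al=\kappa t_0=\gh/2 .
\end{equation}
\end{lem}

Thus $I$ is the \emph{essential index set} of \cite{DHJR}; the description
\eqref{eq:I} goes back to \cite{H05}. Let $m$ be its cardinality. As in
\cite{DHJR}, we split the other indices into
\[
K=\{j\in I^c:\widetilde b_j=b_j\},\qquad J=\{j\in I^c:\widetilde b_j>b_j\}.
\]
Vectors $\x\in\R^m$ are indexed by $I$ and measured in the norm
$\|\x\|=(\x^\top\Sigma_{II}^{-1}\x)^{1/2}$. By \eqref{eq:w}, neither $\al_I$ nor
$\bmu_I$ vanishes, and
$\|\al_I\|^2-t_0^2\|\bmu_I\|^2=t_0\w^\top(\al-t_0\bmu)=0$. Hence
\[
t_0=\|\al_I\|/\|\bmu_I\|,\qquad \gw:=2t_0^{-3}\|\al_I\|^2>0 .
\]
It also follows from \eqref{eq:w} that
\[
\xi(t):=\w^\top\W(t)=\w_I^\top\W_I(t)
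\]
is a one-dimensional Brownian motion with mean $-\kappa t$ and variance
$2\kappa t$. In particular, $e^{\xi(t)}$ is a martingale with mean $1$, and
$\xi(t)\to-\infty$ almost surely.

\section{Main Results}\label{s:main}

Let $R=\Sigma_{I^cI}\Sigma_{II}^{-1}$, and let $\vk Y=(Y_j)_{j\in I^c}$ be a
centered Gaussian vector with the non-singular covariance matrix
$\Sigma_{I^cI^c}-R\Sigma_{II^c}$. Define
\[
\psi(y)=\pk{\vk Y_K>\frac{y}{\sqrt{t_0}}
\bigl(\bmu_K-\Sigma_{KI}\Sigma_{II}^{-1}\bmu_I\bigr)},\qquad y\in\R,
\]
with $\psi\equiv1$ if $K=\emptyset$, and
\[
c(y)=\frac{e^{-\gw y^2/4}\,\psi(y)}{\sqrt{(2\pi t_0)^m|\Sigma_{II}|}},\qquad
C_I=\int_\R c(y)\,dy\in(0,\infty).
\]
Finally, for $T>0$ put
\[
\HI(T)=\int_{\R^m}e^{\w_I^\top\x}\,\pk{\exists_{t\in[0,T]}\ \W_I(t)>\x}\,d\x .
\]

\begin{theo}\label{th:main}
Assume \eqref{eq:ass}. The limit $\HI=\lim_{T\to\infty}\HI(T)/T$ exists and
satisfies
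\begin{equation}\label{eq:bounds}
0<\frac{t_0^{m-1}\bmu_I^\top\Sigma_{II}^{-1}\bb_I}
{\prod_{i\in I}(\Sigma_{II}^{-1}\bb_I)_i}\le\HI<\infty .
\end{equation}
As $u\to\infty$,
\begin{equation}\label{eq:main}
P(u)\sim C_I\HI\,u^{\frac{1-m}{2}}e^{-\frac{\gh}{2}u}.
\end{equation}
\end{theo}

\begin{remark}
This is \cite[Theorem 3.1]{DHJR}, except that the lower bound given there has an
additional factor $16$ in the denominator. For $m=1$ the lower bound in
\eqref{eq:bounds} is an equality, since by scaling it reduces to the value $1$ of
the classical Pickands constant of Brownian motion.
\end{remark}

The same computation gives the second theorem of that paper,
\cite[Theorem 3.3]{DHJR}, on the passage time
$\tau_u=\inf\{t\ge0:\W(t)>\al u\}$.

\begin{theo}\label{th:time}
Assume \eqref{eq:ass}. For every $s\in\R$,
\[
\lim_{u\to\infty}
\pk{\frac{\tau_u-t_0u}{\sqrt{2u/\gw}}\le s\ \Big|\ \tau_u<\infty}
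=\frac{\int_{-\infty}^s e^{-x^2/2}\,\psi(\sqrt{2/\gw}\,x)\,dx}
{\int_{-\infty}^\infty e^{-x^2/2}\,\psi(\sqrt{2/\gw}\,x)\,dx}.
\]
\end{theo}

\section{Proofs of Main Results}\label{s:proofs}

We may take the inequality in \eqref{eq:P} to be strict. Indeed,
$\pk{\W(t)>\vk0}\to\pk{\X(1)>\vk0}>0$ as $t\downarrow0$. By Blumenthal's
zero-one law and the strong Markov property, a path that reaches the closed
orthant therefore almost surely enters its interior.

For $\vk a\in\R^d$ and $\x\in\R^m$ define the last exit times
\[
L(\vk a)=\sup\{t\ge0:\W(t)>\vk a\},\qquad
L_I(\x)=\sup\{t\ge0:\W_I(t)>\x\},
\]
with $\sup\emptyset=0$. Both sets of times are almost surely bounded, because
$\w_I>\vk0$ and $\xi(t)\to-\infty$. They are also open in $[0,\infty)$, so each
is non-empty exactly when its supremum is positive. Writing $L_u=L(\al u)$, we
thus have
\[
P(u)=\pk{0<L_u<\infty}.
\]
Put
\[
f(\vk a)=\pk{0<L(\vk a)\le1},\qquad f_I(\x)=\pk{0<L_I(\x)\le1}.
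\]
For fixed $t\ge0$, the process $\W(t+\cdot)-\W(t)$ is a copy of $\W$ independent
of $\W(t)$. Its last exit time for the level $\al u-\W(t)$ is $\max(L_u-t,0)$.
This gives the identity on which the proof rests:
\begin{equation}\label{eq:key}
p_u(t):=\pk{t<L_u\le t+1}=\E{f(\al u-\W(t))}.
\end{equation}

One integrability bound will be used twice. Write $f(\x,\z)$ for $f(\vk a)$ when
$\vk a_I=\x$ and $\vk a_{I^c}=\z$. Let $\vk M$ have the coordinates
$M_i=\max_{t\in[0,1]}W_i(t)$, and let $q(\x)=\pk{\vk M_I>\x}$. Then, for some
$\ve>0$,
\begin{equation}\label{eq:q}
f(\x,\z)\le q(\x),\qquad
\int_{\R^m}e^{\w_I^\top\x+\ve\|\x\|}q(\x)\,d\x<\infty .
\end{equation}
The first claim is clear. Since each $M_i$ has Gaussian tails, for every
$\vk\theta>\vk0$ in $\R^m$ we have
\[
\int_{\R^m}e^{\vk\theta^\top\x}q(\x)\,d\x
=\frac{\E{e^{\vk\theta^\top\vk M_I}}}{\prod_{i\in I}\theta_i}<\infty .
\]
Summing over the $2^m$ vectors with $\theta_i=w_i\pm w_i/2$ gives the second
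claim.

\subsection{Analysis of $\HI$}

\begin{lem}\label{lem:H}
The limit $\HI$ exists, and
\[
\frac{\kappa}{\prod_{i\in I}w_i}\le
\HI=\int_{\R^m}e^{\w_I^\top\x}f_I(\x)\,d\x<\infty .
\]
\end{lem}

\begin{proof}
Conditioning on $\W_I(1)$ and translating $\x$ by it, we get
\[
\int_{\R^m}e^{\w_I^\top\x}\,\pk{\exists_{t\in[1,T+1]}\ \W_I(t)>\x}\,d\x
=\E{e^{\xi(1)}}\HI(T)=\HI(T).
\]
Let $A_T(\x)$ be the event that $\W_I(t)>\x$ holds for some $t\in[0,1)$ and for
no $t\in[1,T+1]$. The last display shows that
\[
\HI(T+1)=\HI(T)+\int_{\R^m}e^{\w_I^\top\x}\,\pk{A_T(\x)}\,d\x .
\]
As $T\to\infty$, the events $A_T(\x)$ decrease to $\{0<L_I(\x)\le1\}$, and their
probabilities are at most $q(\x)$. By \eqref{eq:q}, $\HI(1)$ and all the
increments $\HI(n+1)-\HI(n)$ are finite, and the increments converge to
$\int e^{\w_I^\top\x}f_I(\x)\,d\x<\infty$. Hence $\HI(n)/n$ has the same limit.
So does $\HI(T)/T$, because $\HI(T)$ is non-decreasing.

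For the lower bound, let $\xi$ attain its maximum $\xi^*$ over $[0,T]$ at $t^*$.
Integrating only over $\x<\W_I(t^*)$, path by path, gives
\[
\HI(T)\ge\frac{\E{e^{\xi^*}}}{\prod_{i\in I}w_i}.
\]
We finish with a standard martingale computation. Optional stopping of $e^{\xi}$
yields $e^r\,\pk{\xi^*\ge r}=\E{e^{\xi(T)};\,\xi^*\ge r}$ for $r>0$. Integrating
over $r$, we obtain
\[
\E{e^{\xi^*}}-1=\E{\xi^*e^{\xi(T)}}\ge\E{\xi(T)e^{\xi(T)}}=\kappa T .
\]
Now divide by $T$ and let $T\to\infty$.
\end{proof}

\subsection{Analysis of $p_u(t)$}

The next lemma is a local limit theorem for the last exit time.

\begin{lem}\label{lem:local}
For $y\in\R$ and $u\ge1$ write $t=t_0u+y\sqrt u$. Put
$h_u(y)=u^{m/2}e^{\gh u/2}p_u(t)$ if $t\ge1$, and $h_u(y)=0$ otherwise. Then
$h_u\to\HI\,c$ in $L^1(\R)$ as $u\to\infty$.
\end{lem}

\begin{proof}
\underline{\it An exact formula.} Let $t\ge1$, and let
\[
\varphi_t(\x)=\frac{e^{-\|\x\|^2/(2t)}}{\sqrt{(2\pi t)^m|\Sigma_{II}|}}
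\]
be the density of $\X_I(t)$. The density of $(\al u-\W(t))_I$ at $\x$ is
\[
\varphi_t\bigl((\al u+\bmu t)_I-\x\bigr)=\varphi_t(t\Sigma_{II}\w_I-\vk\eta),
\qquad\text{where }\vk\eta=\x+\frac{y\sqrt u}{t_0}\,\al_I .
\]
By \eqref{eq:w},
\[
\frac{\|t\Sigma_{II}\w_I-\vk\eta\|^2}{2t}
=\kappa t-\w_I^\top\vk\eta+\frac{\|\vk\eta\|^2}{2t}
=\frac{\gh u}{2}-\w_I^\top\x+\frac{\|\vk\eta\|^2}{2t},
\]
so this density equals $e^{-\gh u/2}e^{\w_I^\top\x}\varphi_t(\vk\eta)$.

The vector $\X_{I^c}(t)-R\X_I(t)$ is independent of $\X_I(t)$ and has the law of
$\sqrt t\,\vk Y$. Also, $\al u+\bmu t=\bb u+\bmu y\sqrt u$ and
$R\bb_I=\bt_{I^c}$. Therefore, given $(\al u-\W(t))_I=\x$, the vector
$(\al u-\W(t))_{I^c}$ has the law of
\[
\vk Z=u(\bb-\bt)_{I^c}+y\sqrt u\,(\bmu_{I^c}-R\bmu_I)+R\x-\sqrt t\,\vk Y .
\]
Thus \eqref{eq:key} becomes
\begin{equation}\label{eq:exact}
h_u(y)=\int_{\R^m}e^{\w_I^\top\x}\;u^{m/2}\varphi_t(\vk\eta)\;
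\E{f(\x,\vk Z)}\,d\x .
\end{equation}
We apply dominated convergence in the pair $(y,\x)$, taking the integrand to be
zero when $t<1$.

\smallskip
\underline{\it Pointwise limit.} Fix $(y,\x)$ and let $u\to\infty$. Since
$t/u\to t_0$ and $\|\vk\eta\|^2/(2t)\to y^2\|\al_I\|^2/(2t_0^3)$,
\[
u^{m/2}\varphi_t(\vk\eta)\to
\frac{e^{-\gw y^2/4}}{\sqrt{(2\pi t_0)^m|\Sigma_{II}|}} .
\]
We claim that $\E{f(\x,\vk Z)}\to f_I(\x)\psi(y)$. If $I^c=\emptyset$, then
$f=f_I$ and there is nothing to prove. Otherwise,
\begin{equation}\label{eq:flim}
f(\x,\z)\to
\begin{cases}
f_I(\x)&\text{as }\max_jz_j\to-\infty,\\
0&\text{as }\max_jz_j\to+\infty.
\end{cases}
\end{equation}
Indeed, almost every path is bounded on the finite interval $[0,L_I(\x)]$, so
$L(\x,\z)=L_I(\x)$ once all the $z_j$ are sufficiently negative. This gives the
first limit. The second follows from $f(\x,\z)\le\pk{\vk M_{I^c}>\z}$.

For $j\in J$ we have $Z_j/u\to b_j-\widetilde b_j<0$. For the remaining indices,
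\[
\vk Z_K/\sqrt u\to
y\bigl(\bmu_K-\Sigma_{KI}\Sigma_{II}^{-1}\bmu_I\bigr)-\sqrt{t_0}\,\vk Y_K .
\]
Almost surely no coordinate of this limit is zero, and with probability $\psi(y)$
all of them are negative. Hence $\max_jZ_j$ tends to $-\infty$ with probability
$\psi(y)$, and to $+\infty$ with probability $1-\psi(y)$. The claim follows from
\eqref{eq:flim} and $0\le f\le1$. So the integrand in \eqref{eq:exact} converges
to $c(y)e^{\w_I^\top\x}f_I(\x)$.

\smallskip
\underline{\it Domination.} Let $u\ge1$ and $t\ge1$. From $t\le(t_0+|y|)u$ and
$t_0u=t-y\sqrt u\le t+t_0u/2+y^2/(2t_0)$ we get
\[
\frac1{t_0+|y|}\le\frac ut\le\frac2{t_0}+\frac{y^2}{t_0^2}.
\]
Take $\ve$ from \eqref{eq:q}. The inequality $r^2/2\ge\ve r-\ve^2/2$, the
triangle inequality and $\|\al_I\|/t_0=\|\bmu_I\|$ give
\[
\frac{\|\vk\eta\|^2}{2t}\ge\frac{\ve\|\vk\eta\|}{\sqrt t}-\frac{\ve^2}2
\ge\frac{\ve\|\bmu_I\|\,|y|}{\sqrt{t_0+|y|}}-\ve\|\x\|-\frac{\ve^2}2 .
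\]
The integrand in \eqref{eq:exact} is therefore at most a constant, independent of
$u,y,\x$, times
\[
(1+y^2)^{m/2}\exp\left(-\frac{\ve\|\bmu_I\|\,|y|}{\sqrt{t_0+|y|}}\right)
\cdot e^{\w_I^\top\x+\ve\|\x\|}q(\x).
\]
By \eqref{eq:q} this function is integrable on $\R\times\R^m$, so the integrand
converges in $L^1(\R\times\R^m)$. Integrating out $\x$ and using Lemma
\ref{lem:H} finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:main}]
Lemma \ref{lem:H} gives the existence of $\HI$. It also gives \eqref{eq:bounds},
because $\w_I=t_0^{-1}\Sigma_{II}^{-1}\bb_I$ and $\kappa=\w_I^\top\bmu_I$.

The set $\{t\ge1:t<L_u\le t+1\}$ has length at most $1$. It is empty if $L_u=0$
and has length $1$ if $2<L_u<\infty$. By Fubini's theorem,
\[
0\le P(u)-\int_1^\infty p_u(t)\,dt\le\delta_u:=\pk{0<L_u\le2}.
\]
With $k$ as in \eqref{eq:ass},
\[
\delta_u\le\pk{\max_{t\in[0,2]}X_k(t)>\alpha_ku}
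\le e^{-\alpha_k^2u^2/(4\Sigma_{kk})},
\]
which is negligible on the scale of \eqref{eq:main}. Finally, Lemma
\ref{lem:local} yields
\[
\int_1^\infty p_u(t)\,dt
=u^{\frac{1-m}2}e^{-\frac{\gh}2u}\int_\R h_u(y)\,dy
\sim C_I\HI\,u^{\frac{1-m}2}e^{-\frac{\gh}2u}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:time}]
Fix $s\in\R$ and put $T=t_0u+s\sqrt u$. For large $u$, Fubini's theorem gives, as
above,
\[
\int_1^{T-1}p_u(t)\,dt\le\pk{0<L_u\le T}\le\int_1^{T}p_u(t)\,dt+\delta_u .
\]
Since $\{\tau_u<\infty\}=\{L_u>0\}$, Lemma \ref{lem:local} and \eqref{eq:main}
imply
\begin{equation}\label{eq:Llaw}
\pk{L_u\le t_0u+s\sqrt u\mid\tau_u<\infty}\to
\frac1{C_I}\int_{-\infty}^sc(y)\,dy .
\end{equation}

It remains to compare $L_u$ with $\tau_u$. Let $\sigma$ be the first time at
which $\xi$ reaches $\gh u/2$. By \eqref{eq:w}, $\W(t)>\al u$ implies
$\xi(t)>\gh u/2$. Hence, if $L_u>\tau_u+r$ for some $r>0$, then
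$\sigma\le\tau_u<\infty$ and $\xi(\sigma+t)>\xi(\sigma)$ for some $t\ge r$. Apply
the strong Markov property at $\sigma$, and then the maximal inequality to the
positive martingales $e^{\xi(t)}$ and $e^{\xi(t)/2+\kappa t/4}$. This gives
\[
\pk{L_u>\tau_u+r}\le\pk{\sigma<\infty}\,\pk{\exists_{t\ge r}\ \xi(t)>0}
\le e^{-\gh u/2}e^{-\kappa r/4}.
\]
For $r=u^{1/4}$ the right-hand side is $o(P(u))$. So, given $\tau_u<\infty$, the
non-negative variable $(L_u-\tau_u)/\sqrt u$ tends to $0$ in probability, and
\eqref{eq:Llaw} holds with $\tau_u$ in place of $L_u$. Replace $s$ by
$s\sqrt{2/\gw}$ and substitute $y=x\sqrt{2/\gw}$ to obtain the stated form.
\end{proof}

\section{Appendix}

\subsection{Analysis of $g$}

\begin{proof}[\bf Proof of Lemma \ref{lem:g}]
For $t>0$ and $\z\in[0,\infty)^d$ put
\[
F(t,\z)=\frac1t\,\vk v^\top\Sigma^{-1}\vk v,\qquad \vk v=\al+\bmu t+\z,
\]
so that $g(t)=\min_{\z}F(t,\z)$. By the Cauchy--Schwarz inequality and
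\eqref{eq:ass},
\[
F(t,\z)\ge\frac{v_k^2}{t\Sigma_{kk}}\ge
\frac{(\alpha_k+\mu_kt)^2}{t\Sigma_{kk}}>0 .
\]
The last bound tends to infinity as $t\to0$ and as $t\to\infty$. Also, $F$ tends
to infinity with $\z$, uniformly for $t$ in compact subsets of $(0,\infty)$. So
$F$ attains its infimum $\gh>0$ at some point $(t_0,\z_0)$.

Define $\bb,\bt,\w,\kappa$ from this $t_0$. The minimizer $\bt$ is unique by
strict convexity, so $\bt=\bb+\z_0$. At $(t_0,\z_0)$ we have $\nabla_{\z}F=2\w$
and $\partial_tF=2\kappa-\w^\top\Sigma\w$. The first-order conditions therefore
read
\[
\w\ge\vk0,\qquad \w^\top\z_0=0,\qquad \w^\top\Sigma\w=2\kappa .
\]
Consequently $\gh=t_0\w^\top\Sigma\w=2\kappa t_0$, and also
$\gh=\w^\top\bt=\w^\top\al+\kappa t_0$. This proves \eqref{eq:w}.

Let $I=\{i:w_i>0\}$, which is non-empty because $\kappa>0$. Then
$\w_{I^c}=\vk0$ and $(\z_0)_I=\vk0$. The equation $\bt=t_0\Sigma\w$ splits into
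$\bb_I=\bt_I=t_0\Sigma_{II}\w_I$ and $\bt_{I^c}=t_0\Sigma_{I^cI}\w_I$. This gives
\eqref{eq:I} and the formula for $\w_I$. Conversely, if \eqref{eq:I} holds for a
set $I'$, then $\Sigma^{-1}\bt$ equals $\Sigma_{I'I'}^{-1}\bb_{I'}>\vk0$ on $I'$
and vanishes elsewhere. Hence $I'=I$.

To see that $t_0$ is unique, expand the square and use \eqref{eq:w} to get
\[
F(t,\z)=\gh+2\w^\top\z
+\frac1t(\vk v-t\Sigma\w)^\top\Sigma^{-1}(\vk v-t\Sigma\w).
\]
If $F(t,\z)=\gh$, then $\w^\top\z=0$ and $\vk v=t\Sigma\w$. Thus
$\kappa(t_0+t)=\w^\top\vk v=2\kappa t$, that is, $t=t_0$.
\end{proof}

\end{document}
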